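\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Short proofs of the generalized Korn inequality and of strong unique continuation for Reissner-Mindlin plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the estimates of Morassi, Rosset and Vessella for the Reissner-Mindlin plate system. The generalized Korn inequality follows from averaging the curl of the rotation field over cones. No classical Korn inequality is used, and the constant depends only on the Lipschitz constant of the boundary. For isotropic plates, the three spheres inequality follows from one integration by parts for the Cauchy-Riemann operator, with an explicit optimal exponent and an absolute constant.
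\end{abstract}

\section{Introduction}

In the theory of Reissner \cite{Rei45} and Mindlin \cite{Min51}, the state of a plate with middle surface $\Omega\subset\R^2$ and thickness $h$ is described by a deflection $w$ and a vector field $\varphi$, which measures the rotation of the transversal fibers. Under a boundary force $\overline Q$ and a boundary couple $\overline M$, equilibrium means that
\begin{align}
\dv(S(\varphi+\nabla w))&=0 &&\text{in }\Omega,\label{eq:1}\\
\dv(\PP\nabla\varphi)-S(\varphi+\nabla w)&=0 &&\text{in }\Omega,\label{eq:2}\\
S(\varphi+\nabla w)\cdot n=\overline Q,\qquad (\PP\nabla\varphi)n&=\overline M &&\text{on }\partial\Omega.\label{eq:3}
\end{align}
Here $S$ is the shearing matrix, $\PP$ the bending tensor and $n$ the outer unit normal.

Morassi, Rosset and Vessella \cite{MRV17} proved the generalized Korn inequality
\begin{equation}\label{eq:introkorn}
\|\nabla\varphi\|_{L^2(\Omega)}\le C\left(\|\widehat\nabla\varphi\|_{L^2(\Omega)}+\|\varphi+\nabla w\|_{L^2(\Omega)}\right),
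\end{equation}
where $\widehat\nabla$ is the symmetric gradient. From it they deduced stability and $H^2$ estimates for \eqref{eq:1}--\eqref{eq:3}. For isotropic plates they also proved a three spheres inequality with optimal exponent, and hence strong unique continuation. These results were later applied to the detection of inclusions \cite{MRV18}, \cite{MR20}. Our purpose is to prove them more simply.

The proof of \eqref{eq:introkorn} in \cite{MRV17} starts from the classical second Korn inequality, projects a rigid displacement onto the space of gradients, and distinguishes two geometric cases. We use instead that $\curl\varphi=\curl(\varphi+\nabla w)$. Thus the shear strain controls the averages of $\curl\varphi$ at one fixed scale, while $\widehat\nabla\varphi$ controls how these averages change with the scale. Plancherel's theorem then gives \eqref{eq:introkorn}. The averaging formula is of the kind introduced by Smith \cite{Sm61} and used for Korn's inequality by Gobert \cite{G62} and Reshetnyak \cite{Re70}. What it proves is an instance of the inequality of Ne\v cas \cite{Ne66}, whose link with Korn's inequality is classical \cite{DL76}. Other proofs of the classical inequality are in \cite{F47}, \cite{Nit81} and \cite{DS23}; the last contains a survey.

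For the three spheres inequality, \cite{MRV17} differentiates the equations to obtain an enlarged system, and then refers to the proof of Lin, Nakamura and Wang \cite{LNW10} for the Lam\'e system. That proof combines two Carleman estimates, one of them with a divergence term, and relies on a pseudodifferential factorization of the Laplacian. See \cite{LNUW11}, \cite{KLW15} for rougher coefficients. We do not differentiate the equations. In the plane their principal part factors through Cauchy-Riemann operators, and the elementary weighted identity for $\overline\partial$ (see \cite{H65}) is all that is needed. The first order approach to the plane Lam\'e system is due to Lin and Wang \cite{LW05} and Escauriaza \cite{E06}, who obtained qualitative strong unique continuation. Our Carleman estimate is a variant of their approach, with a weight chosen so that every constant can be read off. The final cut-off and optimization are standard, and follow the pattern of \cite{LNW10}.

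Sections \ref{sec:not} and \ref{sec:model} fix the notation and the hypotheses. Section \ref{sec:korn} proves the Korn inequality. Sections \ref{sec:neu} and \ref{sec:reg} deduce the estimates for the Neumann problem by classical methods, for which we claim no novelty. Section \ref{sec:uc}, on unique continuation, is independent of Sections \ref{sec:korn}--\ref{sec:reg}.

\section{Notation}\label{sec:not}

We write $B_r(x)$ for the open disk with center $x$ and radius $r$, and $B_r=B_r(0)$. Repeated indices are summed. For matrices, $A\cdot B=A_{ij}B_{ij}$ and $|A|^2=A\cdot A$, and $\widehat A$ is the symmetric part of a square matrix $A$. We set $\curl\varphi=\partial_1\varphi_2-\partial_2\varphi_1$. Given a length $\rho_0$, we let $\|f\|_{C^{0,1}}=\|f\|_\infty+\rho_0\operatorname{Lip}f$.

\begin{definition}\label{def:dom}
Let $k\in\{0,1\}$. A bounded domain $\Omega\subset\R^2$ is of \emph{class $C^{k,1}$ with constants $\rho_0,M_0$} if every boundary point is the origin of a Cartesian frame in which, inside the rectangle $\{|x_1|<\rho_0/M_0,\ |x_2|<\rho_0\}$, the domain coincides with $\{x_2>g(x_1)\}$, where
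\[
g(0)=0,\qquad \sum_{j=0}^{k+1}\rho_0^{\,j}\|g^{(j)}\|_\infty\le M_0\rho_0 .
\]
For $k=0$ we speak of \emph{Lipschitz class}.
\end{definition}

\section{The Reissner-Mindlin plate model}\label{sec:model}

A mechanical derivation of \eqref{eq:1}--\eqref{eq:3} is given in \cite[Section 3]{MRV17}. We only need the resulting hypotheses. The coefficients $S$ and $\PP$ are bounded and measurable, $S$ is symmetric, and $P_{ijkl}=P_{jikl}=P_{klij}$. There are $\sigma_0,\xi_0>0$ such that, almost everywhere,
\begin{equation}\label{eq:ell}
Sc\cdot c\ge h\sigma_0|c|^2,\qquad \PP A\cdot A\ge\frac{h^3}{12}\xi_0|\widehat A|^2
\end{equation}
for all $c\in\R^2$ and all $2\times2$ matrices $A$.

A \emph{weak solution} of \eqref{eq:1}--\eqref{eq:3} is a pair $(\varphi,w)\in H^1(\Omega,\R^2)\times H^1(\Omega)$ such that, for all $(\psi,v)$ in the same space,
\begin{equation}\label{eq:weak}
\int_\Omega\PP\nabla\varphi\cdot\nabla\psi+S(\varphi+\nabla w)\cdot(\psi+\nabla v)=\int_{\partial\Omega}\overline M\cdot\psi+\overline Qv .
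\end{equation}

\section{A generalized Korn inequality}\label{sec:korn}

The following statement contains \cite[Theorem 4.3]{MRV17}. There the constant is also allowed to depend on the diameter of $\Omega$ and on the radius of an inscribed disk.

\begin{theo}[Generalized second Korn inequality]\label{theo:korn}
Let $\Omega$ be of Lipschitz class with constants $\rho_0,M_0$. For all $\varphi\in H^1(\Omega,\R^2)$ and $w\in H^1(\Omega)$,
\begin{equation}\label{eq:korn}
\|\nabla\varphi\|_{L^2(\Omega)}\le C\left(\|\widehat\nabla\varphi\|_{L^2(\Omega)}+\frac1{\rho_0}\|\varphi+\nabla w\|_{L^2(\Omega)}\right),
\end{equation}
where $C$ depends on $M_0$ alone.
\end{theo}

\begin{proof}
Put $E=\widehat\nabla\varphi$, $\gamma=\varphi+\nabla w$ and $\omega=\curl\varphi$, and extend these three functions by zero to $\R^2$. Since $|\nabla\varphi|^2=|E|^2+\omega^2/2$, it suffices to estimate $\omega$. In the sense of distributions in $\Omega$,
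\begin{equation}\label{eq:id}
\omega=\partial_1\gamma_2-\partial_2\gamma_1,\qquad
\partial_j\omega=2(\partial_1E_{2j}-\partial_2E_{1j}),\quad j=1,2.
\end{equation}

Let $\ell=\frac{\rho_0}4\min\{1,1/M_0\}$ and $\beta=\arctan(1/M_0)$. Every $x\in\Omega$ is the vertex of a closed sector of radius $\ell$ and half-opening $\beta$ contained in $\Omega$. This is clear if $\operatorname{dist}(x,\partial\Omega)>\ell$. Otherwise, take $x+\{|y|\le\ell,\ y_2\ge M_0|y_1|\}$ in the frame of a nearest boundary point. Hence $\Omega$ is covered by a number, depending only on $M_0$, of open sets
\[
\Omega_\Sigma=\{x:\ x+\ell\Sigma\subset\Omega\},
\]
where $\Sigma$ is a closed sector with vertex $0$, radius $1$ and half-opening $\beta/2$. Fix one such $\Sigma$, and a smooth function $k$ supported in $\Sigma$ with $\int k=1$. Up to a rotation, $k$ depends only on $M_0$. Define
\[
\omega_t(x)=\int\omega(x+ty)\,k(y)\,dy,\qquad 0<t\le\ell .
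\]

For $x\in\Omega_\Sigma$, the first identity in \eqref{eq:id} gives
\begin{equation}\label{eq:top}
\omega_\ell(x)=\frac1\ell\int\big(\gamma_1(x+\ell y)\,\partial_2k(y)-\gamma_2(x+\ell y)\,\partial_1k(y)\big)\,dy ,
\end{equation}
so that $\|\omega_\ell\|_{L^2(\Omega_\Sigma)}\le C\rho_0^{-1}\|\gamma\|_{L^2}$ by Minkowski's inequality. The second identity gives
\[
t\,\partial_t\omega_t(x)=-\int\omega(x+ty)\,\partial_j(y_jk)\,dy=\int E(x+ty)\cdot K(y)\,dy,
\]
where $K_{1j}=2\partial_2(y_jk)$ and $K_{2j}=-2\partial_1(y_jk)$. Therefore, for $0<\varepsilon<\ell$, the difference $\omega_\ell-\omega_\varepsilon$ agrees on $\Omega_\Sigma$ with
\[
I_\varepsilon(x)=\int_\varepsilon^\ell\int E(x+ty)\cdot K(y)\,dy\,\frac{dt}t,\qquad x\in\R^2 .
\]
The map $E\mapsto I_\varepsilon$ is the Fourier multiplier with symbol $\int_\varepsilon^\ell\kappa(t\xi)\,dt/t$, where $\kappa(\xi)=\int K(y)e^{iy\cdot\xi}dy$. Since $K$ is a test function with integral zero, $|\kappa(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. So the symbol is bounded by
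\[
C\int_0^\infty\min\{t,t^{-1}\}\,\frac{dt}t=2C,
\]
and Plancherel's theorem yields
\[
\|\omega_\varepsilon\|_{L^2(\Omega_\Sigma)}\le C\big(\|E\|_{L^2}+\rho_0^{-1}\|\gamma\|_{L^2}\big).
\]
As $\varepsilon\to0$ we have $\omega_\varepsilon\to\omega$ in $L^2(\R^2)$. Summing over the sectors proves \eqref{eq:korn}.
\end{proof}

\begin{rem}
Suppose that one grants the classical Korn inequality, as \cite{MRV17} does: $\|\omega-c\|_{L^2(\Omega)}\le C\|E\|_{L^2(\Omega)}$ for some constant $c$. Then the theorem of \cite{MRV17} takes one line. For a test function $k$ of integral one, supported in an inscribed disk,
\[
c=\int(c-\omega)k+\int(\gamma_1\partial_2k-\gamma_2\partial_1k),
\]
and the Cauchy-Schwarz inequality bounds $|c|$. The proof above shows that the classical inequality need not be granted.
\end{rem}

\section{The Neumann problem}\label{sec:neu}

In this section and the next we take $\rho_0$ as the unit of length and assume that $\operatorname{diam}\Omega\le M_1$. We use two standard facts on domains of Lipschitz class, with constants depending only on $M_0$ and $M_1$. The first is the Poincar\'e inequality $\|u\|_{L^2(\Omega)}\le C\|\nabla u\|_{L^2(\Omega)}$ for $u$ of mean zero \cite[Example 3.5]{AMR08}. The second is that the trace map $H^1(\Omega)\to H^{1/2}(\partial\Omega)$ is bounded and has a bounded right inverse.

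\begin{prop}\label{prop:neu}
Let $\Omega$ be of Lipschitz class, and let $\overline M,\overline Q\in H^{-1/2}(\partial\Omega)$ satisfy $\int_{\partial\Omega}\overline Q=0$ and $\int_{\partial\Omega}(\overline Qx-\overline M)=0$. There is exactly one weak solution with $\int_\Omega\varphi=0$ and $\int_\Omega w=0$. It satisfies
\[
\|\varphi\|_{H^1(\Omega)}+\|w\|_{H^1(\Omega)}\le C\big(\|\overline M\|_{H^{-1/2}(\partial\Omega)}+\|\overline Q\|_{H^{-1/2}(\partial\Omega)}\big),
\]
with $C$ depending only on $M_0,M_1,\xi_0,\sigma_0,\rho_0/h$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the space of $H^1$ pairs with mean zero. On $\mathcal H$, the Poincar\'e inequality and Theorem \ref{theo:korn} give
\[
\|\varphi\|_{H^1}+\|w\|_{H^1}\le C\big(\|\nabla\varphi\|_{L^2}+\|\varphi+\nabla w\|_{L^2}\big)\le C\big(\|\widehat\nabla\varphi\|_{L^2}+\|\varphi+\nabla w\|_{L^2}\big).
\]
By \eqref{eq:ell}, the left side of \eqref{eq:weak} is coercive on $\mathcal H$. The Lax-Milgram lemma gives a unique solution for test pairs in $\mathcal H$, together with the estimate. Any other test pair differs from one in $\mathcal H$ by $(-c,\,c\cdot x+c_0)$ with $c\in\R^2$, $c_0\in\R$, and both sides of \eqref{eq:weak} vanish on such pairs.
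\end{proof}

\section{$H^2$ regularity}\label{sec:reg}

The next result is \cite[Theorem 6.1]{MRV17}. We prove it by Nirenberg's difference quotients \cite{Nir55}. Moving the coupling terms to the right side and localizing first keeps the computation short.

\begin{theo}
In Proposition \ref{prop:neu}, assume also that $\Omega$ is of class $C^{1,1}$, that $S,\PP\in C^{0,1}(\overline\Omega)$, and that $\overline M,\overline Q\in H^{1/2}(\partial\Omega)$. Then
\[
\|\varphi\|_{H^2(\Omega)}+\|w\|_{H^2(\Omega)}\le C\Lambda,\qquad \Lambda=\|\overline M\|_{H^{1/2}(\partial\Omega)}+\|\overline Q\|_{H^{1/2}(\partial\Omega)},
\]
with $C$ depending only on $M_0,M_1,\xi_0,\sigma_0,\rho_0/h,\|S\|_{C^{0,1}},\|\PP\|_{C^{0,1}}$.
\end{theo}

\begin{proof}
Write $u=(\varphi,w)$, $z=(\psi,v)$ and $\A\nabla u\cdot\nabla z=\PP\nabla\varphi\cdot\nabla\psi+S\nabla w\cdot\nabla v$. Let $G$ be an $H^1$ extension of $(\overline M,\overline Q)$, and put $f=(-S(\varphi+\nabla w),0)$ and $H=(0,-S\varphi)$. By \eqref{eq:weak} and Proposition \ref{prop:neu},
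\begin{equation}\label{eq:form}
\begin{gathered}
\int_\Omega\A\nabla u\cdot\nabla z=\int_\Omega(f\cdot z+H\cdot\nabla z)+\int_{\partial\Omega}G\cdot z,\\
\|u\|_{H^1}+\|f\|_{L^2}+\|H\|_{H^1}+\|G\|_{H^1}\le C\Lambda .
\end{gathered}
\end{equation}
Theorem \ref{theo:korn} with $w=0$ gives, for all $z\in H^1(\Omega,\R^3)$,
\begin{equation}\label{eq:gard}
\int_\Omega|\nabla z|^2\le C\int_\Omega\big(\A\nabla z\cdot\nabla z+|z|^2\big).
\end{equation}

For smooth $\eta$, the function $\eta u$ again satisfies \eqref{eq:form}, with data
\[
\eta f+(H-\A\nabla u)\nabla\eta,\qquad \eta H+\A(u\otimes\nabla\eta),\qquad \eta G .
\]
Using a partition of unity controlled by $M_0$ and $M_1$, we may therefore assume that $u,f,H,G$ are supported in a small disk, either interior or centered on $\partial\Omega$.

In the boundary case, pass to the variables $y=(x_1,x_2-g(x_1))$. This change preserves area and has a Lipschitz Jacobian matrix. So \eqref{eq:form} and \eqref{eq:gard} keep their form on $\{y_2>0\}$, for $z$ supported in the image of the chart, with a new Lipschitz tensor $\A$. The boundary integral equals $-\int_{y_2>0}\partial_2(G\cdot z)$, and we absorb it into $f$ and $H$.

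Let $\delta_tu=(u(\cdot+te_1)-u)/t$ with $t$ small, and take $z=-\delta_{-t}\delta_tu$. Then
\begin{align*}
\int\A\nabla\delta_tu\cdot\nabla\delta_tu&=\int\big(\delta_tH-(\delta_t\A)\nabla u(\cdot+te_1)\big)\cdot\nabla\delta_tu-\int f\cdot\delta_{-t}\delta_tu\\
&\le C\Lambda\|\nabla\delta_tu\|_{L^2}.
\end{align*}
By \eqref{eq:gard}, $\|\nabla\delta_tu\|_{L^2}\le C\Lambda$, and hence $\|\partial_1\nabla u\|_{L^2}\le C\Lambda$. In the interior case the same argument works in both directions, and we are done.

In the boundary case, write $\dv(\A\nabla u)=\partial_j(A^{jk}\partial_ku)$ with $3\times3$ matrices $A^{jk}$. The equation $\dv(\A\nabla u)=\dv H-f$ now shows that $\|A^{22}\partial_2u\|_{H^1}\le C\Lambda$. The number $A^{22}c\cdot c$ is the original quadratic form evaluated at $c\otimes\nu$, where $\nu=(-g',1)$. Since $|\widehat{a\otimes\nu}|^2\ge|a|^2|\nu|^2/2$ for $a\in\R^2$, \eqref{eq:ell} shows that $A^{22}$ is uniformly positive definite. Its inverse is thus Lipschitz, and $\|\partial_2u\|_{H^1}\le C\Lambda$.
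\end{proof}

\section{Three spheres inequality and strong unique continuation}\label{sec:uc}

We now let the plate be isotropic, with Lam\'e moduli such that
\[
\mu\ge\alpha_0>0,\qquad 2\mu+3\lambda\ge\gamma_0>0,\qquad \|\lambda\|_{C^{0,1}(\overline\Omega)}+\|\mu\|_{C^{0,1}(\overline\Omega)}\le\alpha_1 .
\]
In terms of $\lambda$ and $\mu$, the constitutive laws of \cite[Section 7]{MRV17} read
\begin{equation}\label{eq:iso}
S=h\mu I,\qquad \PP A=\frac{h^3\mu}{12}\big(2\widehat A+(b-2)(\operatorname{tr}A)I\big),\qquad b=\frac{4(\lambda+\mu)}{2\mu+\lambda}.
\end{equation}
Note that $2\mu+\lambda\ge4\alpha_0/3$, so $b$ is Lipschitz, and that $1\le b\le4$.

\begin{theo}\label{theo:three}
There exist an absolute constant $C$, and $\theta_0>0$ depending only on $\alpha_0,\alpha_1,\rho_0/h$, with the following property. Let $(\varphi,w)\in H^2_{loc}(\Omega,\R^3)$ solve \eqref{eq:1}--\eqref{eq:2}, and set $V=(\varphi,w/\rho_0)$. If $B_{R_1}(\bar x)\subset\Omega$ and $0<R_3<R_2\le\min\{R_1/5,\theta_0\rho_0\}$, then
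\begin{equation}\label{eq:three}
\int_{B_{R_2}(\bar x)}|V|^2\le C\left(\int_{B_{R_3}(\bar x)}|V|^2\right)^{\tau}\left(\int_{B_{R_1}(\bar x)}|V|^2\right)^{1-\tau},
\end{equation}
where
\[
\tau=\frac{\log(3/2)}{\log(6R_2/R_3)} .
\]
\end{theo}

\begin{rem}
The exponent is optimal in the sense of \cite{MRV17}, since $\tau|\log R_3|\to\log(3/2)$ as $R_3\to0$. For $R_1\le\rho_0$, the condition on the radii holds whenever $R_2/R_1\le\theta=\min\{1/5,\theta_0\}$. This gives \cite[Theorem 7.1]{MRV17} with the dependence of the constants stated there. For $R_1\le M_1\rho_0$ one takes $\theta=\min\{1/5,\theta_0/M_1\}$.

An upper bound for $R_1/\rho_0$ is not displayed in \cite[Theorem 7.1]{MRV17}, but it is implicit in its proof. That proof rescales $B_{R_1}$ to the unit disk, which produces coefficients of size $R_1/\rho_0$, and follows \cite[Theorem 1.1]{LNW10}, where the outer radius is at most $1$. We do not claim that $\theta$ can be kept fixed as $R_1/\rho_0\to\infty$.
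\end{rem}

For $U=(\psi,v)$ with values in $\R^2\times\R$, define
\[
LU=\big(\Delta\psi+\nabla((b-1)\dv\psi),\ \Delta v\big).
\]
With $r=|x|$, let $W(r)=e^r/r$, a decreasing function on $(0,1]$. Put $\|f\|_s=\|W^sf\|_{L^2(B_1)}$. A norm without subscript is that of $L^2(B_1)$.

\begin{prop}[Carleman estimate]\label{prop:carl}
Let $b\ge1$ be any Lipschitz function on $B_1$. If $s\ge1$ and $U\in H^2(B_1,\R^3)$ has compact support in $B_1\setminus\{0\}$, then
\[
\|U\|_s+\|\nabla U\|_s\le3\|LU\|_s .
\]
\end{prop}

\begin{proof}
Let $D=\partial_1-i\partial_2$ and $\Db=\partial_1+i\partial_2$. In this proof $f,g,u,F$ denote complex $H^1$ functions with compact support in $B_1\setminus\{0\}$. Integration by parts gives $\|Dg\|=\|\Db g\|=\|\nabla g\|$. Hence, for $\phi$ real and smooth away from $0$,
\[
\|\Db g-g\Db\phi\|^2-\|Dg+gD\phi\|^2=-2\int\nabla\phi\cdot\nabla|g|^2=2\int|g|^2\Delta\phi .
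\]
Taking $g=e^\phi f$ we get
\begin{equation}\label{eq:dbar}
2\int e^{2\phi}|f|^2\Delta\phi\le\|e^\phi\Db f\|^2 .
\end{equation}
By conjugation, the same holds with $D$ in place of $\Db$.

Suppose that $|Du|\le|F|$, and let $\phi=s(r-\log r)$, so that $e^\phi=W^s$. Both $\phi$ and $\phi-\frac12\log r$ have Laplacian $s/r$. Apply \eqref{eq:dbar} to $u$ with $D$ and the second weight, and to $F$ with $\Db$ and the first weight:
\[
2s\|r^{-1}u\|_s\le\sqrt{2s}\,\|r^{-1/2}Du\|_s\le\sqrt{2s}\,\|r^{-1/2}F\|_s\le\|\Db F\|_s .
\]
In particular, $\|u\|_s$ and $\|Du\|_s$ are at most $\|\Db F\|_s$. Since $|\nabla\phi|\le s/r$ and $\|\nabla(e^\phi u)\|=\|D(e^\phi u)\|$, we also have
\[
\|\nabla u\|_s\le\|Du\|_s+2s\|r^{-1}u\|_s\le2\|\Db F\|_s .
\]

Use these bounds for the two pairs
\[
(u,F)=(\psi_1+i\psi_2,\ b\dv\psi+i\curl\psi),\qquad (u,F)=(v,Dv).
\]
In the first, $Du=\dv\psi+i\curl\psi$. So $|Du|\le|F|$ because $b\ge1$, and $\Db F=\Delta u+\Db((b-1)\dv\psi)$. In the second, $\Db F=\Delta v$. These are the components of $LU$. Adding squares gives $\|U\|_s\le\|LU\|_s$ and $\|\nabla U\|_s\le2\|LU\|_s$.
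\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:three}]
\textit{First step.} (Reduction to a differential inequality)

By \eqref{eq:iso} and the product rule, \eqref{eq:1}--\eqref{eq:2} become
\begin{align*}
\Delta w&=-\dv\varphi-(\varphi+\nabla w)\cdot\frac{\nabla\mu}\mu,\\
\Delta\varphi+\nabla((b-1)\dv\varphi)&=\frac{12}{h^2}(\varphi+\nabla w)-\big(2\widehat\nabla\varphi+(b-2)(\dv\varphi)I\big)\frac{\nabla\mu}\mu .
\end{align*}
Thus $|LV|\le C_0(\rho_0^{-1}|\nabla V|+\rho_0^{-2}|V|)$ and $|\nabla b|\le C_0/\rho_0$, where $C_0\ge1$ depends only on $\alpha_0,\alpha_1,\rho_0/h$. Take $\theta_0=1/(24C_0)$, and rescale the independent variable so that $B_{4R_2}(\bar x)$ becomes $B_1$. Keeping the same names, we have $V\in H^2(B_1)$ and
\[
|LV|\le\tfrac16(|V|+|\nabla V|),\qquad 1\le b\le4,\qquad|\nabla b|\le1\qquad\text{in }B_1 .
\]
From now on all constants are absolute. If $\chi\in C_0^\infty(B_1)$, $0\le\chi\le1$ and $U=\chi V$, the product rule gives
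\begin{equation}\label{eq:cut}
\begin{gathered}
|LU|\le\tfrac16(|U|+|\nabla U|)+C\mathcal R,\\
\mathcal R=|\nabla\chi||\nabla V|+(|\nabla\chi|+|\nabla^2\chi|)|V| .
\end{gathered}
\end{equation}
We write $N(t)=\|V\|_{L^2(B_t)}$.

\medskip
\textit{Second step.} (Caccioppoli inequality)

For $0<t\le1$, choose $\chi\in C_0^\infty(B_t)$ equal to $1$ on $B_{3t/4}$, with $|\nabla^j\chi|\le Ct^{-j}$ for $j=1,2$. Since $\chi|\nabla V|\le|\nabla U|+|\nabla\chi||V|$, \eqref{eq:cut} gives $\chi|LU|\le C(t^{-1}|\nabla U|+t^{-2}|V|)$. Integrating by parts and using $b\ge1$,
\[
\|\nabla U\|^2\le-\int LU\cdot U\le C\big(t^{-1}N(t)\|\nabla U\|+t^{-2}N(t)^2\big).
\]
Hence
\begin{equation}\label{eq:cacc}
\|\nabla V\|_{L^2(B_{3t/4})}\le Ct^{-1}N(t).
\end{equation}

\medskip
\textit{Third step.} (Choice of the parameter)

Let $\varrho=R_3/(4R_2)<1/4$. Now choose $\chi$ equal to $1$ for $\varrho/2\le r\le1/2$, and to $0$ for $r\le\varrho/4$ and $r\ge3/4$. We require $|\nabla^j\chi|\le C\varrho^{-j}$ on the inner transition annulus and $|\nabla^j\chi|\le C$ on the outer one. Insert \eqref{eq:cut} in Proposition \ref{prop:carl}. The first term of \eqref{eq:cut} is absorbed by the left side, and \eqref{eq:cacc} with $t=\varrho$ and $t=1$ gives
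\[
\|U\|_s\le C\|\mathcal R\|_s\le C\big(W(\varrho/4)^s\varrho^{-2}N(\varrho)+W(1/2)^sN(1)\big),\qquad s\ge1 .
\]
On the other hand, $N(1/4)\le N(\varrho)+W(1/4)^{-s}\|U\|_s$, and
\[
\frac{W(\varrho/4)}{W(1/4)}\le\frac1\varrho,\qquad\frac{W(1/2)}{W(1/4)}=\frac{e^{1/4}}2\le\frac23 .
\]
With $p=s+2$ we obtain
\begin{equation}\label{eq:last}
N(1/4)\le C\big(\varrho^{-p}N(\varrho)+(2/3)^pN(1)\big)
\end{equation}
for $p\ge3$. After enlarging $C$, this also holds for $0\le p\le3$, because $N(1/4)\le N(1)$.

If $N(\varrho)=0$, let $p\to\infty$ to get $N(1/4)=0$. Otherwise choose $p\ge0$ with $(2\varrho/3)^p=N(\varrho)/N(1)$. Since $3/(2\varrho)=6R_2/R_3$, both terms in the bracket of \eqref{eq:last} equal $N(\varrho)^\tau N(1)^{1-\tau}$. Squaring, scaling back and using $4R_2\le R_1$ proves \eqref{eq:three}.
\end{proof}

\begin{cor}[Strong unique continuation]
Let $V$ be as in Theorem \ref{theo:three}. Suppose that, for some $\bar x\in\Omega$ and every $m\in\mathbb N$, $\int_{B_r(\bar x)}|V|^2=O(r^m)$ as $r\to0$. Then $\varphi\equiv0$ and $w\equiv0$ in $\Omega$.
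\end{cor}

\begin{proof}
Fix $R_2\le\theta_0\rho_0$ with $B_{6R_2}(\bar x)\subset\Omega$, and let $R_1=5R_2$. As $R_3\to0$ we have $\tau\to0$ and $R_3^{m\tau}\to(2/3)^m$. So \eqref{eq:three} gives
\[
\int_{B_{R_2}(\bar x)}|V|^2\le C(2/3)^m\int_{B_{R_1}(\bar x)}|V|^2
\]
for every $m$, and $V=0$ in $B_{R_2}(\bar x)$. The radius $R_2$ can be chosen locally uniformly in $\bar x$. Hence the points where $V$ vanishes to infinite order form a nonempty, open and relatively closed subset of the connected set $\Omega$.
\end{proof}

\end{document}
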